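\documentclass{article}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{myproof}{\noindent{\it Proof:\/}}{\hfill$\Box$\vskip 0.1in}

\newcommand{\NP}{\mathbb{NP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TTP}{\mathsf{TTP}}
\newcommand{\TTPo}{\mathsf{TTP}^{\circ}}
\newcommand{\LAB}{\mathsf{LAB}}
\newcommand{\calT}{{\cal T}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calJ}{{\cal J}}
\newcommand{\calH}{{\cal H}}
\newcommand{\calV}{{\cal V}}

\begin{document}

\title{Tiling Tomography: a Dichotomy for Rectangles\\ and None for Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In tiling tomography a finite set of tiles is fixed, we are told how many
tiles of each type start in each row and column, and we have to decide whether
some tiling has these projections. For which tile sets can this be done in
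polynomial time? For rectangular tiles the answer is known in all cases but
one, a horizontal bar together with a vertical bar, which has been open since
1999. We show that this case is $\NP$-complete whenever both bars have length at
least $2$ and they are not both dominoes. This completes the classification for
rectangles. For dominoes we give an explicit criterion of Gale--Ryser type. We
then show that no dichotomy holds for general tiles on the torus, unless
$\PP=\NP$: \emph{every} problem in $\NP$ is polynomial-time equivalent to
tiling tomography for some fixed set of hole-free polyominoes.
\end{abstract}

\section{Introduction}

The aim of discrete tomography is to recover a finite configuration on a
lattice from the number of its points on each line in a few directions. Its
prototype is the Gale--Ryser theorem on 0-1 matrices with given row and column
sums \cite{Ryser}; see \cite{HK} for the area and its applications. If the
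configuration is assembled from rigid pieces, the difficulty of the problem
depends on their shapes. Chrobak, Couperus, D\"urr and Woeginger \cite{CCDW}
proposed to classify all sets of pieces by this difficulty, and their question
is the subject of this paper.

We write $(i,j)$ for the cell in row $i$ and column $j$, with $i$ growing
downwards and $j$ to the right. A \emph{tile}, or polyomino, is a finite
edge-connected set of cells whose first row and first column have index $0$.
Its copy $T+(i,j)$ is said to \emph{start} in row $i$ and column $j$. A
rectangle of height $1$ or width $1$ is a \emph{bar}. A \emph{tile set} is a
finite list $\calT=(T_1,T_2,\dots)$, in which two types may have the same shape.
A \emph{tiling} of the $m\times n$ grid is a partition of $[0,m)\times[0,n)$
into translated copies of these tiles. Its \emph{projections} are the numbers
$r_{t,i}$ and $s_{t,j}$ of copies of $T_t$ that start in row $i$ and in column
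$j$. On the grid they carry the same information as the numbers of cells covered
by each type. For a fixed $\calT$ we consider the following problem.

\begin{description}
\item[Tiling Tomography Problem ($\TTP(\calT)$):] Given numbers $r_{t,i}$ for
$i\in[0,m)$ and $s_{t,j}$ for $j\in[0,n)$, decide whether they are the
projections of a tiling of the $m\times n$ grid.
\end{description}

Following \cite{DGRR}, we also consider the torus. A tiling of the $m\times n$
\emph{torus} is a tiling of $\Z^2$ invariant under the translations $(m,0)$ and
$(0,n)$. Its projections count the copies that start in $[0,m)\times[0,n)$, and
the resulting problem is denoted $\TTPo(\calT)$. Both problems are in $\NP$.

The subject began with bars. D\"urr, Goles, Rapaport and R\'emila \cite{DGRR}
asked in 1999 for the complexity of $\TTP$ and of its torus version for a
horizontal bar of length $h$ and a vertical bar of length $v$. They, and
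independently Picouleau \cite{Pic}, solved the grid case with $h=1$ or $v=1$.
Thiant \cite{Thiant} found a polynomial-time algorithm for dominoes, $h=v=2$.
D\"urr, Gu\'{\i}\~nez and Matamala \cite{DGM} then proved the following about
$\TTP$ for rectangles.
\begin{description}
\item{(a)} Dividing all heights, or all widths, by a common divisor does not
affect the complexity.
\item{(b)} Two bars of the same direction give a problem in $\PP$.
\item{(c)} Two rectangles with coprime heights and coprime widths give an
$\NP$-hard problem if one of them is not a bar.
\item{(d)} Any three rectangles give an $\NP$-hard problem.
\end{description}
This left only the longer bars of \cite{DGRR}. On these the authors of
\cite{DGM} disagreed: one conjectured $\NP$-hardness, and the other two a
polynomial-time algorithm. Beyond rectangles, Chrobak, D\"urr, Gu\'{\i}\~nez,
Lozano and Thang \cite{CDGLT} proved $\NP$-hardness for a single cell together
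with any tile that is not a bar. We first decide the case of bars.

\begin{theorem}\label{thm:bars}
Let $h,v\ge2$ and $(h,v)\neq(2,2)$. If $\calT$ consists of the horizontal bar
of length $h$ and the vertical bar of length $v$, then $\TTP(\calT)$ and
$\TTPo(\calT)$ are $\NP$-complete.
\end{theorem}

Together with the results above, this finishes the classification for
rectangles.

\begin{theorem}\label{thm:rect}
Let $\calT$ be a set of rectangles, scaled so that the heights have greatest
common divisor $1$ and so do the widths. Then $\TTP(\calT)$ is in $\PP$ if
$\calT$ is a single tile, two bars of the same direction, or the two dominoes.
In all other cases it is $\NP$-complete.
\end{theorem}

We also explain why dominoes are an exception. Apart from trivial counting
identities, their projections are characterized by one family of inequalities
(Theorem~\ref{thm:domino}), which has the same form as the Gale--Ryser
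condition.

So far, every tile set whose complexity has been determined is polynomial or
$\NP$-complete, and one may hope for such a dichotomy in general. Our second
main result shows that on the torus this fails as badly as it can.

\begin{theorem}\label{thm:univ}
For every language $L\in\NP$ there is a finite set $\calT$ of hole-free
polyominoes such that $L$ reduces to $\TTPo(\calT)$ by a polynomial-time
many-one reduction, and $\TTPo(\calT)$ reduces to $L$ by a polynomial-time
Turing reduction.
\end{theorem}

Thus factoring and graph isomorphism are each equivalent to tiling tomography
for a fixed tile set. By Ladner's theorem \cite{Ladner}, if $\PP\ne\NP$ then
some tile sets are neither polynomial nor $\NP$-complete on the torus. Results
of this kind are known in other settings, such as constraint satisfaction over
infinite domains \cite{BG}. We do not know whether Theorem~\ref{thm:univ} holds
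on the bounded grid. For the grid we prove only that, unless $\PP=\NP$, the
tractable tile sets cannot be recognized by an algorithm
(Theorem~\ref{thm:undec}).

The proof of Theorem~\ref{thm:bars} uses the block reductions of
\cite{DGRR,CCDW,DGM,CDGLT}; the new ingredient is the block.
Theorem~\ref{thm:univ} needs a different method. Tiles can simulate a Turing
machine in well-known ways, but the projections then reveal statistics of the
computation, and finding a computation with prescribed statistics may be much
harder than deciding $L$. We spread each symbol of the computation over a Latin
square, so that the projections reveal the input and nothing else.

Section~\ref{sec:tools} collects some tools. Section~\ref{sec:scheme} sets up
the block reduction, and Section~\ref{sec:blocks} applies it to bars.
Section~\ref{sec:domino} treats dominoes. Sections~\ref{sec:torus} and
\ref{sec:grid} deal with arbitrary tiles.

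\section{Main Tools}\label{sec:tools}

\paragraph{Affine independence.}
Three vectors $u_1,u_2,u_3$ are \emph{affinely independent} if $u_2-u_1$ and
$u_3-u_1$ are linearly independent. It is enough to check this on a subset of
the coordinates. For such vectors, the coefficients of
$n_1u_1+n_2u_2+n_3u_3$ are determined by this vector and by $n_1+n_2+n_3$.

\paragraph{Matchings in a path.}
Call a set of integers \emph{independent} if it contains no two consecutive
ones. The next lemma is a Gale--Ryser criterion for dominoes of one direction.
Its exchange step is the one used in \cite{DGRR}.

\begin{lemma}\label{lem:split}
Let $B$ be a multiset of edges $\{j,j+1\}$ of a path, and let $d_j$ be the
number of edges of $B$ that contain $j$. Let $\delta_1,\dots,\delta_p$ be
non-negative integers with sum $|B|$. If
\[
  \sum_{j\in J}d_j\;\le\;\sum_{k=1}^p\min(\delta_k,|J|)
\]
for every independent set $J$, then $B$ can be partitioned into matchings of
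sizes $\delta_1,\dots,\delta_p$.
\end{lemma}

\begin{myproof}
Assume $\delta_1\ge\dots\ge\delta_p$. Scan the edges from left to right, and put
each into the first matching $F_1,F_2,\dots$ in which it fits. Fix $k\le p$ and
call an edge \emph{late} if it is not in $F_1,\dots,F_k$. If $\{j,j+1\}$ is
late, then each of $F_1,\dots,F_k$ covers $j$.

Go through the left endpoints $j$ of late edges from right to left, and put $j$
into $J$ unless $j+1\in J$. Then $J$ is independent, and every late edge
contains exactly one element of $J$. So $\sum_{j\in J}d_j$ equals $k|J|$ plus the
number of late edges. By the hypothesis, there are at most
$\delta_{k+1}+\dots+\delta_p$ late edges. As this holds for all $k$, at most $p$
matchings are used, and their sizes majorize $\delta$.

Hence the sizes can be turned into $\delta$ by repeatedly moving one unit from a
larger entry to a smaller one. Each such move can be carried out. If
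$|F|>|F'|$, then some component of $F\cup F'$ has one more edge from $F$ than
from $F'$, and we exchange the two matchings on this component.
\end{myproof}

\section{General Proof Structure}\label{sec:scheme}

We reduce from the following problem, which is $\NP$-hard by \cite{DGM}.

\begin{description}
\item[3-Color Tomography Problem:] Given vectors $r^c\in\mathbb N^m$ and
$s^c\in\mathbb N^n$ for $c\in\{R,G,B\}$, decide whether an $m\times n$ matrix can
be colored so that color $c$ occurs $r^c_x$ times in each row $x$ and $s^c_y$
times in each column $y$.
\end{description}

Let $\calI$ be an instance. We may assume that $\sum_c r^c_x=n$, that
$\sum_c s^c_y=m$, and that $\sum_x r^c_x=\sum_y s^c_y$ for each $c$. Call the
last number $\kappa_c$; then $\sum_c\kappa_c=mn$.

Choose three tilings $D^R,D^G,D^B$ of a $k\times\ell$ grid, and let
$\bar r^c,\bar s^c$ be the projections of $D^c$. Cut the $mk\times n\ell$ grid
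into $mn$ \emph{blocks} of size $k\times\ell$, and define an instance $\calJ$ on
this grid by
\begin{equation}\label{eq:red}
  r_{t,\,xk+i}=\sum_c r^c_x\,\bar r^c_{t,i},\qquad
  s_{t,\,y\ell+j}=\sum_c s^c_y\,\bar s^c_{t,j}
  \qquad(0\le i<k,\ 0\le j<\ell).
\end{equation}
If no tile of type $t$ starts in a given row or column in any $D^c$, then the
same is true in every block of every solution of $\calJ$. In particular no tile
crosses the border of a block. So $\calJ$ has the same solutions on the grid and
on the torus.

As in \cite{DGM,CDGLT}, the reduction is correct under two requirements.

\begin{description}
\item{\emph{Requirement 1:}} The vectors $\bar r^R,\bar r^G,\bar r^B$ are
affinely independent, and so are $\bar s^R,\bar s^G,\bar s^B$.
\item{\emph{Requirement 2:}} In every solution of $\calJ$, each block is tiled
as $D^R$, $D^G$ or $D^B$.
\end{description}

\begin{lemma}\label{lem:scheme}
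Under Requirements 1 and 2, $\calJ$ has a solution exactly when $\calI$ does.
\end{lemma}

\begin{myproof}
Substituting $D^c$ for each entry of color $c$ turns a solution of $\calI$ into
one of $\calJ$. Conversely, take a solution of $\calJ$. By Requirement~2 it
assigns a color to each block. If $n_c$ blocks in the $x$-th row of blocks have
color $c$, then $\sum_c n_c\bar r^c=\sum_c r^c_x\bar r^c$ and
$\sum_c n_c=n=\sum_c r_x^c$. Requirement~1 gives $n_c=r^c_x$. Columns are treated
in the same way.
\end{myproof}

We will verify Requirement~2 by averaging.

\begin{lemma}\label{lem:avg}
Let $\varphi$ be a linear function of the projections of a block that takes the
same value $\varphi_0$ on $D^R$, $D^G$ and $D^B$. If $\varphi\le\varphi_0$ on all
blocks of a solution of $\calJ$, then $\varphi=\varphi_0$ on all of them.
\end{lemma}

\begin{myproof}
By (\ref{eq:red}), the projections of the $mn$ blocks add up to
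$\sum_c\kappa_c(\bar r^c,\bar s^c)$. So the values of $\varphi$ add up to
$mn\varphi_0$.
\end{myproof}

\section{Construction of Block Tilings}\label{sec:blocks}

We now prove Theorem~\ref{thm:bars}. Exchanging rows and columns if necessary,
we assume $h\ge3$ and $v\ge2$.

\subsection{The Three Tilings}

The block has $2v$ rows and $2h+1$ columns. Horizontal bars will occupy one of
the column intervals
\[
  X=[0,h),\qquad Y=[h-1,\,2h-1),\qquad Z=[h+1,\,2h+1).
\]
Column $h$ is the only one outside $X\cup Z$. The interval $Y$ meets $X$, and it
meets $Z$ because $h\ge3$. Vertical bars will start in row $0$, $1$ or $v$, and
we call them \emph{top}, \emph{middle} and \emph{bottom} bars accordingly.
Divide the rows into four non-empty \emph{bands}
\[
  \{0\},\qquad [1,v),\qquad \{v\},\qquad [v+1,2v).
\]
A top bar covers bands 1 and 2, a middle bar covers bands 2 and 3, and a bottom
bar covers bands 3 and 4. The three tilings are given by the following table,
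which lists the horizontal bars in each row of each band.

\begin{center}
\begin{tabular}{c|cccc|l}
 & 1 & 2 & 3 & 4 & vertical bars\\ \hline
$D^R$ & $XZ$ & $XZ$ & $Y$ & $Y$ & top in column $h$; bottom in all columns outside $Y$\\
$D^G$ & $XZ$ & $X$ & $X$ & $XZ$ & top and bottom in column $h$; middle in all columns of $Z$\\
$D^B$ & $XZ$ & $XZ$ & $XZ$ & $XZ$ & top and bottom in column $h$
\end{tabular}
\end{center}

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{|ccccccc|}\hline
X&X&X&\mathsf t&Z&Z&Z\\
X&X&X&\mathsf t&Z&Z&Z\\
\mathsf b&\mathsf b&Y&Y&Y&\mathsf b&\mathsf b\\
\mathsf b&\mathsf b&Y&Y&Y&\mathsf b&\mathsf b\\ \hline
\end{array}
\qquad
\begin{array}{|ccccccc|}\hline
X&X&X&\mathsf t&Z&Z&Z\\
X&X&X&\mathsf t&\mathsf m&\mathsf m&\mathsf m\\
X&X&X&\mathsf b&\mathsf m&\mathsf m&\mathsf m\\
X&X&X&\mathsf b&Z&Z&Z\\ \hline
\end{array}
\qquad
\begin{array}{|ccccccc|}\hline
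X&X&X&\mathsf t&Z&Z&Z\\
X&X&X&\mathsf t&Z&Z&Z\\
X&X&X&\mathsf b&Z&Z&Z\\
X&X&X&\mathsf b&Z&Z&Z\\ \hline
\end{array}
\]
\caption{The tilings $D^R$, $D^G$, $D^B$ for $h=3$ and $v=2$. The letters
$\mathsf t,\mathsf m,\mathsf b$ mark cells of top, middle and bottom bars.}
\end{figure}

\subsection{The Two Requirements}

We start with Requirement~1. The numbers of horizontal bars in rows $1$ and
$2v-1$ are $(2,1)$, $(1,2)$ and $(2,2)$ for $D^R$, $D^G$ and $D^B$. The numbers
of horizontal bars that start in columns $h-1$ and $h+1$ are $(v,v)$, $(0,v)$
and $(0,2v)$. Both triples are affinely independent.

For Requirement~2, consider a block of a solution of $\calJ$. Because of the
zero projections, its horizontal bars lie at $X$, $Y$ or $Z$, its vertical bars
are top, middle or bottom bars, and none of the latter is in column $h-1$. So
every row contains $X$ or $Y$, and its horizontal bars are $X$, $Y$ or $XZ$.
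Rows of the same band meet the same vertical bars, and hence they agree.

Row $0$ holds at most two horizontal bars, and it holds exactly two in each
$D^c$. By Lemma~\ref{lem:avg}, band 1 is $XZ$ in every block. Then column $h$
has a top bar, so band 2 is not $Y$. Two cases remain.

Suppose that band 2 is $X$. In this band the columns of $Z$ are covered by
vertical bars. These are not top bars, since row $0$ contains $Z$, so they are
middle bars. Therefore band 3 contains neither $Y$ nor $Z$, and it is $X$. The
middle bar in column $2h$ leaves no room for a bottom bar there, so band 4
contains $Z$. The horizontal bars determine the tiling, and the block is $D^G$.

Suppose that band 2 is $XZ$. Then there are no middle bars, so bands 3 and 4
agree. If they are $Y$ or $XZ$, the block is $D^R$ or $D^B$. If they are $X$, we
get a fourth tiling $D^A$.

To exclude $D^A$, let $\varphi$ be $v$ times the number of horizontal bars in
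row $2v-1$, plus the number of horizontal bars that start in column $h-1$. Then
$\varphi=2v$ on $D^R$, $D^G$ and $D^B$, whereas $\varphi=v$ on $D^A$. By
Lemma~\ref{lem:avg} no block is $D^A$. This verifies Requirement~2 and proves
Theorem~\ref{thm:bars}.

\subsection{Consequences}

In \cite{DGRR} the input lists only the number of horizontal bars in each row and
of vertical bars in each column. On the grid this determines the other
projections. On the torus it need not, but the problem is still $\NP$-hard, as
we now show.

Add all-blue columns to $\calI$ until $h$ divides $n$. Append to $\calJ$ one row
with enough horizontal bars to fill it. A solution of $\calJ$ clearly gives a
tiling of the torus. Conversely, given a tiling of the torus with these counts,
delete the new row, which meets no vertical bar. Let $b'_j$ be the number of
remaining horizontal bars that start in column $j$, and let $b_j$ be the number
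prescribed by $\calJ$. Any $h$ cyclically consecutive entries have the same sum
in $b'$ as in $b$. So $b'-b$ has period $h$ and sums to zero over a period. Now
$b$ vanishes in the last column of each block, and these columns represent all
residues modulo $h$. Hence $b'-b\ge0$, and so $b'=b$. Thus no bar wraps around,
and we have a solution of $\calJ$.

Theorem~\ref{thm:rect} follows as well. One rectangle is trivial. Three or more
are hard by (d), since surplus types can be given zero projections. Two
rectangles are hard by (c) unless both are bars. Two bars of the same direction
are covered by (b), where a single cell counts as a bar of either direction. The
remaining pairs are those of Theorem~\ref{thm:bars} and the dominoes.

\section{The Case of Dominoes}\label{sec:domino}

Let $x_i$ and $b_j$ be the prescribed numbers of horizontal dominoes that start in
row $i$ and in column $j$. Let $a_i$ and $y_j$ be the corresponding numbers for
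vertical dominoes. Put $a_{-1}=b_{-1}=0$. We call the instance \emph{consistent}
if $a_{m-1}=b_{n-1}=0$ and
\[
  2x_i+a_{i-1}+a_i=n,\qquad 2y_j+b_{j-1}+b_j=m,\qquad
  \sum_i x_i=\sum_j b_j,\qquad \sum_j y_j=\sum_i a_i
\]
for all $i,j$. We write $x(I)=\sum_{i\in I}x_i$ and $y(J)=\sum_{j\in J}y_j$.

\begin{theorem}\label{thm:domino}
A domino tiling of the grid with the given projections exists if and only if
the instance is consistent and
\begin{equation}\label{eq:GR}
  x(I)+y(J)\;\ge\;|I|\cdot|J|
\end{equation}
for every independent set $I$ of rows and every independent set $J$ of columns.
\end{theorem}

The minimum of $x(I)$ or $y(J)$ over independent sets of a given size can be found
by dynamic programming, so the criterion can be tested in polynomial time. That
the problem is in $\PP$ is Thiant's result \cite{Thiant}. We know his thesis only
through \cite{DGM}, and it may contain an equivalent condition. The proof below
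is algebraic and does not construct the tiling.

\medskip
\begin{myproof}
$(\Rightarrow)$ Consistency is immediate. Each cell of $I\times J$ is covered by a
domino counted in $x(I)+y(J)$, and no domino covers two such cells.

$(\Leftarrow)$ Consistency implies that $mn$ is even. If, say, $m$ is odd, append
a row filled with $n/2$ horizontal dominoes. This changes neither feasibility
nor consistency, and it preserves (\ref{eq:GR}) because $|J|\le n/2$. So let
$m=2p$ and $n=2q$. Then all $a_i$ and $b_j$ are even. Let $A$ consist of $a_i/2$
copies of each edge $\{i,i+1\}$, and let $B$ consist of $b_j/2$ copies of each
edge $\{j,j+1\}$. Row $i$ has degree $q-x_i$ in $A$, column $j$ has degree
$p-y_j$ in $B$, and $|A|+|B|=pq$.

\smallskip
\emph{Step 1: splitting $A$ and $B$.} For $0\le t\le p$, let $\rho(t)$ be the
minimum of $x(I)$ over independent sets of size $t$. This function is convex.
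Indeed, take optimal sets of sizes $t-1$ and $t+1$. Some maximal run of
consecutive rows in their symmetric difference has one more element from the
larger set, and exchanging the sets on this run gives two independent sets of
size $t$. So the numbers $\delta_t=\rho(t)-\rho(t-1)$ are non-negative and
non-decreasing.

The number $qt-\rho(t)$ is the largest number of edges of $A$ met by an
independent set of size $t$. It is at most $|A|$, with equality for $t=p$, as the
even rows show. Hence $\delta_p\le q$ and $\sum_k\delta_k=pq-|A|=|B|$.

For an independent set $J$, condition (\ref{eq:GR}) gives
\[
  y(J)\;\ge\;\max_t\,\bigl(t|J|-\rho(t)\bigr)\;=\;\sum_k\max(|J|-\delta_k,\,0).
\]
Equivalently, $\sum_{j\in J}(p-y_j)\le\sum_k\min(\delta_k,|J|)$. By
Lemma~\ref{lem:split}, $B$ splits into matchings of sizes
$\delta_1,\dots,\delta_p$.

Let $\nu$ be the partition $(q-\delta_1,\dots,q-\delta_p)$ of $|A|$, and let $\nu'$
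be its conjugate. An independent set $I$ of size $t$ satisfies
\[
  \sum_{i\in I}(q-x_i)\;\le\;qt-\rho(t)\;=\;\nu_1+\dots+\nu_t
  \;=\;\sum_{l}\min(\nu'_l,t).
\]
So $A$ splits into matchings of sizes $\nu'_1,\dots,\nu'_q$.

\smallskip
\emph{Step 2: the generating function.} Give weight $\xi_i>0$ to a vertical
domino that starts in row $i$, and weight $\eta_j>0$ to a horizontal domino that
starts in column $j$. Let $\Phi$ be the sum, over all tilings, of the product of
the weights. We have to show that the monomial $\xi^a\eta^b$ occurs in $\Phi$,
since $a$ and $b$ determine $x$ and $y$.

Let $K_\xi$ and $K_\eta$ be the weighted adjacency matrices of the paths on the
rows and on the columns. Kasteleyn's theorem \cite{Kas} says that
$\Phi^2=|\det(\sqrt{-1}\,K_\xi\otimes I_n+I_m\otimes K_\eta)|$. Write the
eigenvalues of $K_\xi$ as $\pm\sqrt{\lambda_k}$ and those of $K_\eta$ as
$\pm\sqrt{\mu_l}$. Then
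\begin{equation}\label{eq:cauchy}
  \Phi=\prod_{k=1}^p\prod_{l=1}^q(\lambda_k+\mu_l)
      =\sum_{\pi}s_\pi(\lambda)\,s_{\tilde\pi}(\mu).
\end{equation}
The second equality is the dual Cauchy identity for Schur functions
\cite[Ch.~I]{Mac}. Here $\pi$ ranges over the partitions with at most $p$ parts,
each at most $q$, and $\tilde\pi$ is the conjugate of $(q-\pi_p,\dots,q-\pi_1)$.

\smallskip
\emph{Step 3: positivity.} We use the lattice-path argument of Gasharov
\cite{Gas}. Expanding the characteristic polynomial of $K_\xi$ shows that the
elementary symmetric function $e_d(\lambda)$ is the sum of $\prod\xi_i^2$ over
all matchings with $d$ edges. Encode a matching by a lattice path from abscissa
$0$ to abscissa $m$, with a step $(1,0)$ for an uncovered row and a step $(2,1)$
for an edge. These steps form a planar graph. The Jacobi--Trudi identity gives
$s_\pi=\det(e_{\pi'_l-l+l'})_{l,l'\le q}$. By the Lindstr\"om--Gessel--Viennot
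lemma \cite{GV}, $s_\pi(\lambda)$ is therefore the total weight of the families
of disjoint paths from $(0,-l)$ to $(m,\pi'_l-l)$, $l=1,\dots,q$. In particular
it is a polynomial in $\xi$ with non-negative coefficients. The same holds for
$s_{\tilde\pi}(\mu)$ and $\eta$, so there is no cancellation in
(\ref{eq:cauchy}).

Write the matchings of $A$ from Step 1 as the columns of an array of shape $\nu$,
listing left endpoints in increasing order. Each entry exceeds the one above it
by at least $2$. This remains true after sorting every row increasingly, because
the $l$ smallest entries of a row had $l$ different positions above them. After
sorting, the $l$-th path makes each of its rises no later than the $(l+1)$-st
path, so the paths are disjoint. Hence $\xi^a$ occurs in $s_\nu(\lambda)$.

The columns of $\tilde\nu$ have lengths $\delta_p,\dots,\delta_1$, so in the same
way $\eta^b$ occurs in $s_{\tilde\nu}(\mu)$. Thus $\xi^a\eta^b$ occurs in $\Phi$.
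\end{myproof}

\section{Arbitrary Tiles on the Torus}\label{sec:torus}

The proof of Theorem~\ref{thm:univ} passes through two intermediate problems. A
\emph{system} is a finite set $W$ of symbols with two relations
$\calH,\calV\subseteq W\times W$. An $m\times n$ \emph{configuration} is a map
$f:\Z^2\to W$, invariant under $(m,0)$ and $(0,n)$, such that
\[
  (f(i,j),f(i,j+1))\in\calH\quad\text{and}\quad(f(i,j),f(i+1,j))\in\calV
\]
for all $i,j$. Its projections count each symbol in each row and column of
$[0,m)\times[0,n)$. The problem $\TTPo(W)$ asks whether some configuration has
given projections.

A system is \emph{labeled} if every symbol carries a \emph{row letter} and a
\emph{column letter}, the relation $\calH$ preserves the row letter, and $\calV$
preserves the column letter. A configuration then assigns one letter to each row
and one to each column. The problem $\LAB(W)$ asks whether some configuration has
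a given word $z$ of row letters and a given word $w$ of column letters.

We write $P\sim P'$ if $P$ reduces to $P'$ by a many-one reduction and $P'$
reduces to $P$ by a Turing reduction, both in polynomial time. This relation is
transitive. The next three lemmas give
\[
  L\;\sim\;\LAB(W)\;\sim\;\TTPo(W')\;\sim\;\TTPo(\calT),
\]
which proves Theorem~\ref{thm:univ}.

\subsection{From Machines to Labeled Systems}

\begin{lemma}\label{lem:machine}
For every $L\in\NP$ there is a labeled system $W$ with $L\sim\LAB(W)$.
\end{lemma}

\begin{myproof}
Take a nondeterministic one-tape machine that begins by scanning to the first
blank $\sqcup$, and that behaves as follows if the tape starts with
$x\sqcup$, where $x\in\{0,1\}^*$. Whatever the rest of the tape contains, the
running time and the trajectory of the head depend only on $x$, the running time
is polynomial, and some run accepts if and only if $x\in L$. To obtain such a
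machine, guess a witness of fixed length and run an oblivious verifier
\cite[Ch.~1]{AB}, treating unvisited cells after the first blank as blank.

The row letters are \emph{start} and \emph{run}. The column letters are $0$, $1$,
$\sqcup$ and $\#$. Each cell outside the $\#$-columns holds a tape symbol, and
possibly a head with its state and its chosen transition. We impose three rules.
\begin{description}
\item{(i)} In a start row, the tape symbols are the column letters. The heads
are in the initial state, and they occupy exactly those non-$\#$ cells whose left
neighbor is in a $\#$-column.
\item{(ii)} A run row arises from the row above by one step of every head.
Accepting heads stay where they are. No head may reject, enter a $\#$-column, or
collide with another head.
\item{(iii)} All heads in the row above a start row are accepting.
\end{description}
These rules can be checked in $3\times3$ windows. Let $W$ be the set of legal
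windows, each labeled by the letters of its center, and let $\calH$ and $\calV$
say that neighboring windows agree on their overlap.

Consider an instance $(z,w)$. If $z$ has no start letter or $w$ has no $\#$, the
answer is yes: use no heads, and let the tape symbols be the column letters.
Otherwise the start rows and the $\#$-columns cut the torus into rectangles,
which can be filled independently. Take one with $g$ rows and a non-empty column
word $u$. It can be filled if and only if $u$ has a prefix $x\sqcup$ with
$x\in\{0,1\}^*$, the trajectory on $x$ fits into $|u|$ cells and $g-1$ steps, and
$x\in L$. Only the last condition needs the oracle, so $\LAB(W)$ reduces to $L$.

Conversely, let $g$ be a large enough polynomial in $|x|$. Then $x\in L$ if and
only if the instance $z=\text{start}\cdot\text{run}^g$, $w=\#\,x\,\sqcup^g$ is
positive.
\end{myproof}

\subsection{Hiding the Computation}

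\begin{lemma}\label{lem:hide}
For every labeled system $W$ there is a system $W'$ with $\LAB(W)\sim\TTPo(W')$.
\end{lemma}

\begin{myproof}
Identify $W$ with $[0,N)$ and put $k=N^2$. A \emph{macro-cell} is a $4\times4$
array of $k\times k$ squares, indexed by $(a,b)\in[0,4)^2$. The four squares
marked below are \emph{rulers}, and the other twelve are \emph{registers}:
\[
\begin{array}{|c|c|c|c|}\hline
\cdot&\bullet&\cdot&\cdot\\ \hline
\cdot&\cdot&\cdot&\bullet\\ \hline
\bullet&\cdot&\cdot&\cdot\\ \hline
\cdot&\cdot&\bullet&\cdot\\ \hline
\end{array}
\]
We use four properties of this pattern. Each row and each column contains a
ruler. Each register is adjacent to a ruler. The registers form a connected set.
The four corners are registers.

For $u\in W$, let $c_{ab}(u)\in\Z_k$ be $u$ if $a+b$ is even, and $Nu$ if $a+b$ is
odd. Adjacent squares have opposite parity, even when they lie in neighboring
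macro-cells. Note that
\begin{equation}\label{eq:diff}
  Nu'-u \bmod k\quad\text{determines the pair }(u,u').
\end{equation}

\emph{The system $W'$.} Let $u$ have row letter $\alpha$ and column letter
$\beta$. The \emph{encoding} of $u$ is the macro-cell in which the cell with
local coordinates $(i,j)\in[0,k)^2$ in square $(a,b)$ holds the symbol
\begin{align*}
  &(\alpha,\beta,a,b;\ i,j) &&\text{if $(a,b)$ is a ruler,}\\
  &(\alpha,\beta,a,b;\ \sigma),\quad \sigma=c_{ab}(u)+i+j \bmod k
    &&\text{if $(a,b)$ is a register.}
\end{align*}
Let $W'$ consist of all tuples of these two forms. Let $\calH'$ consist of the
pairs of symbols that occur side by side, either within one encoding, or across
the border when the encoding of $u$ is placed to the left of that of $u'$ with
$(u,u')\in\calH$. Define $\calV'$ in the same way from $\calV$. Replacing each
symbol of a $W$-configuration by its encoding gives a $W'$-configuration.

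\smallskip
\emph{The configurations of $W'$.} Consider any $W'$-configuration. A step to the
right preserves $a$ and $\alpha$. It preserves $b$ or increases it by $1$ modulo
$4$, and it can change $\beta$ only when $b$ passes from $3$ to $0$. The same
holds for a step down, with the roles exchanged. So $a$ and $\alpha$ depend only
on the row, and $b$ and $\beta$ depend only on the column. By periodicity, each
of $a$ and $b$ is either constant or takes all four values.

Suppose first that $a$ and $b$ are both constant. Then there is no ruler symbol,
since a ruler symbol forces $b$ to change within $k$ steps. The letters are
constant, and $\sigma$ grows by $1$ with every step right or down. There are
only a bounded number of such maps on $\Z^2$, and we call them \emph{degenerate}.

Otherwise one of $a,b$ takes all four values, and so a ruler symbol occurs. It
forces both $a$ and $b$ to change, so both take all four values. Every maximal
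run of rows with equal $a$ therefore passes through ruler symbols. In these
symbols the coordinate $i$ counts from $0$ to $k-1$ between two changes of $a$,
so the run has exactly $k$ rows. The same holds for columns. Thus the plane is
divided into a regular array of macro-cells, the letters are constant on each of
them, and each ruler symbol displays its true local coordinates.

Within a register, $\sigma$ grows by $1$ with every step right or down. So
$\sigma=c+i+j$ for some $c\in\Z_k$, the \emph{content} of the register. Some cell
of the register is adjacent to a ruler symbol, which fixes the local coordinates
of that cell. This pair of symbols also occurs in an encoding. Hence
$c=c_{ab}(u)$ for some $u\in W$ with the letters of the macro-cell. This $u$ is
unique, and we call it the \emph{value} of the register.

Now take two adjacent registers with contents $c,c'$ and values $u,u'$, the
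second one lying to the right of the first or below it. Two adjacent cells on
their common border satisfy $\sigma'-\sigma=c'-c+1$ modulo $k$. Their symbols
also occur together in the definition of $\calH'$ or $\calV'$, where the same
formula holds. By (\ref{eq:diff}), the values used there are $u$ and $u'$.
Therefore $u=u'$ if the registers belong to the same macro-cell, and
$(u,u')\in\calH$ or $(u,u')\in\calV$, respectively, if they do not.

By connectivity, all registers of a macro-cell have the same value. Neighboring
macro-cells touch in corner registers, so their values are compatible. We
conclude that \emph{every non-degenerate $W'$-configuration is a translate of an
encoded $W$-configuration.}

\smallskip
\emph{The projections.} Each row and each column of a register contains every
$\sigma\in\Z_k$ exactly once, whatever the content. So the projections of an
encoded configuration depend only on its words $z$ and $w$. Denote them by
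$\Pi(z,w)$. They can be computed in polynomial time from $z$ and $w$, whether or
not a configuration exists, by filling the registers with arbitrary contents.

A configuration with projections $\Pi(z,w)$ contains ruler symbols. Their
projections fix the position of the macro-cells, and the letters in each row and
column are those of $z$ and $w$. Hence $(z,w)$ is a positive instance of
$\LAB(W)$ if and only if $\Pi(z,w)$ is a positive instance of $\TTPo(W')$.

Conversely, given an instance of $\TTPo(W')$, first test the degenerate
configurations. Then, if $4k$ divides both dimensions, try each of the $(4k)^2$
translations. For each, read off $z$ and $w$ from the letters in the
projections, check that the translated instance equals $\Pi(z,w)$, and if so ask
the oracle about $(z,w)$.
\end{myproof}

\subsection{From Systems to Polyominoes}

It remains to enforce adjacency relations by shapes. Encoding them by bumps and
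notches goes back to Golomb \cite{Golomb}, and filler pieces are common in such
constructions; see for example \cite{Kim}. Here we must also make sure that the
fillers add no information to the projections.

\begin{lemma}\label{lem:poly}
For every system $W'$ there is a finite set $\calT$ of hole-free polyominoes with
$\TTPo(W')\sim\TTPo(\calT)$.
\end{lemma}

\begin{myproof}
Number the symbols $1,\dots,S$, call the relations $\calH'$ and $\calV'$, and put
$Q=10S+10$. The set $\calT$ contains the \emph{plug}
\[
  F=\bigl([0,5)\times[0,2)\bigr)\setminus\{(2,1)\}
\]
and one \emph{big tile} $T_u$ for each symbol $u$. We obtain $T_u$ from the square
$[0,Q)^2$ as follows.
\begin{itemize}
\item Add the cells $(2,Q)$ and $(Q,2)$, and remove the cells $(2,0)$ and $(0,2)$.
\item Add the two \emph{bumps} $F+(10u,Q)$ and $F+(Q,10u)$.
\item Remove the \emph{notch} $F+(10u',0)$ for each $u'$ with $(u',u)\in\calH'$,
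and the notch $F+(0,10u')$ for each $u'$ with $(u',u)\in\calV'$.
\end{itemize}
All these tiles are connected and have no holes.

Call a cell of a tile a \emph{tip} if it has exactly one neighbor in the tile. The
tip \emph{points} away from this neighbor. The plug has no tips. In $T_u$, the only
tip pointing right is $(2,Q)$, and the only tip pointing down is $(Q,2)$. The tips
pointing left are the cells left standing inside the notches, one for each notch.

Consider a tiling of the torus. If a cell outside a tile has three neighbors in
that tile, then it must be covered by a tip. For the missing cell of a plug this
tip points left, so every plug exactly fills a notch. In particular there is a
big tile. Its missing cells $(2,0)$ and $(0,2)$ are covered by tips pointing
right and down. So there are big tiles at offsets $(0,-Q)$ and $(-Q,0)$ from it.
By induction and periodicity, big tiles start at all points of a coset of
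$Q\Z^2$. They leave only notches uncovered, so there are no other big tiles, and
$Q$ divides $m$ and $n$.

The right bump of $T_u$ avoids the next tile $T_{u'}$ exactly when
$(u,u')\in\calH'$, and similarly for the lower bump and $\calV'$. The notches that
contain no bump are filled by plugs. Thus the tilings are precisely the
translates of those obtained from $W'$-configurations by replacing each $u$ by
$T_u$ and inserting plugs.

The projections of the big tiles are those of the configuration, spread out by
the factor $Q$. The number of plugs that start in a given row is the number of
notches that start there minus the number of bumps that start there. Both
numbers are linear functions of the row projections of the big tiles, and the
same holds for columns. So the projections of the configuration and of the
tiling determine each other, in polynomial time. This gives both reductions,
where in the second we try the $Q^2$ cosets.
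\end{myproof}

\section{Arbitrary Tiles on the Grid}\label{sec:grid}

The construction above relies on the absence of a boundary. On the grid we have
the following weaker obstacle to a general classification.

\begin{theorem}\label{thm:undec}
If $\PP\neq\NP$, then no algorithm decides, given a tile set $\calT$, whether
$\TTP(\calT)$ is in $\PP$.
\end{theorem}

\begin{myproof}
Yang \cite{Yang} proved that it is undecidable whether a given finite set
$\calT_0$ of polyominoes tiles some rectangle by translations. Let $\calT$
consist of a red, a green and a blue type for each tile of $\calT_0$. If
$\calT_0$ tiles no rectangle, then all instances of $\TTP(\calT)$ are negative, and
the problem is in $\PP$.

Otherwise, let $D^R$ be an all-red tiling of some rectangle, and choose one tile
in it. Obtain $D^G$ and $D^B$ by making this tile green and blue, respectively.
Define $\calJ$ by (\ref{eq:red}). A solution of $\calI$ gives one of $\calJ$ as
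before. In a solution of $\calJ$, a green or blue tile can occur only at the
chosen position of a block, so each block has at most one such tile. Give the
block the color of this tile, or red if there is none. The green and blue counts
are those of $\calI$, and hence so are the red ones. Thus $\TTP(\calT)$ is
$\NP$-complete.
\end{myproof}

\end{document}
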